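# Extremal quantile regression in growing dimension: the sharp threshold $d^2=o(\tau T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov (2005) derived normal and Poisson limit laws for regression quantiles of level $\tau\to0$, with sample size $T$ and a fixed number $d$ of regressors. For independent observations with regressors of norm $O(\sqrt d)$, we prove that the normal law holds for every linear contrast when $d^2=o(\tau T)$, and that this condition is sharp. The result also covers fixed $\tau$, where the best known condition for general designs was $d^3=o(T)$ up to logarithms. The proof rests on an exact orthogonality property of the nonsmooth Bahadur remainders. We also prove a total variation version of the Poisson law. It needs no uniqueness hypothesis and, for light or bounded tails, allows $d$ to be much larger than $\tau T$.

## 1. Introduction

A regression quantile (Koenker and Bassett, 1978) is a minimizer $\hat\beta(\tau)$ over $\beta\in\mathbb R^d$ of
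$$\sum_{t=1}^T\rho_\tau(Y_t-X_t'\beta),\qquad \rho_\tau(u)=u(\tau-1\{u\le0\}).$$
Throughout, $k=\tau T$ is the effective sample size.

### Known results

*In the tails.* Chernozhukov (2005), cited below as [C], proved two limit theorems for fixed $d$. If $k$ has a positive finite limit, the normalized estimator converges to the minimizer of a Poisson functional, provided that minimizer is unique (Theorem 4.1). If $\tau\to0$ and $k\to\infty$, it is asymptotically normal (Theorem 5.1). Later work treats inference (Chernozhukov and Fernández-Val, 2011) and tail-dependent time series (Zhang, Wu and Gao, 2026). In growing dimension, Tang, Wang and Li (2024) obtain convergence rates for a penalized estimator under sparsity, but no limit law.

*At fixed $\tau$.* For general designs, the best growth conditions I know for asymptotic normality are cubic. He and Shao (2000) require $d^3(\log d)^2=o(T)$; see also Welsh (1989), Belloni et al. (2019) and Pan and Zhou (2021). He, Pan, Tan and Zhou (2023) reach $d^{8/3}=o(T)$ by replacing the estimator with a smoothed one.

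More is known for fixed-effects panels, where the dummy variables can be profiled out (Galvao, Gu and Volgushev, 2020; Chiang and Wu, 2026).

### What is new

1. Every linear contrast of the ordinary regression quantile is asymptotically normal when $d\max_t\|x_t\|^2=o(k)$, for a design with normalized Gram matrix (Theorem 1). No other design condition is needed. If $\|x_t\|^2=O(d)$, the condition is $d^2=o(k)$, without logarithms.
2. For i.i.d. data, all conclusions of [C, Theorem 5.1] extend to this range (Theorem 2).
3. The condition $d^2=o(k)$ cannot be weakened, even to $d^2=O(k)$ (Theorem 3).
4. The Poisson approximation of [C, Theorem 4.1], with the mean regressor replaced by a sample mean, holds in total variation and in growing dimension, without uniqueness (Theorem 4).

I do not treat the mixing sequences allowed in [C]. Theorem 4 assumes a tail density, and it does not establish convergence for heavy tails with bounded $k$.

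Two ideas in the proof have precedents. One is the strong Markov property at a stopping set, used for Poisson hulls by Baldin and Reiß (2016) and Last and Molchanov (2026). The other is the interpretation of the number of interpolated observations as degrees of freedom in Stein's sense (Li, Liu and Zhu, 2007). The versions needed here are proved directly.

## 2. Results

All objects may depend on $T$, except the constants $C_0,u_0$ and the tail index $\xi$. The letters $c,C$ denote positive constants independent of $T$. Except in Theorem 4, $\hat\beta$ is any measurable choice of minimizer.

### 2.1 A Bahadur representation for every contrast

Let $\tau\in(0,1/2]$, let $x_1,\dots,x_T$ be deterministic, and let the $Y_t$ be independent.

**(A1)** The eigenvalues of $\Sigma_T=T^{-1}\sum_t x_tx_t'$ lie in $[1/C_0,C_0]$. Moreover $\max_t\|x_t\|\le\zeta$, where
$$\delta:=\zeta\sqrt{d/k}\to0 .$$

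**(A2)** There are $\beta\in\mathbb R^d$ and $\sigma>0$ such that the distribution function $G_t$ of $e_t=(Y_t-x_t'\beta)/\sigma$ satisfies $G_t(0)=\tau$. On $[-u_0,u_0]$ it has a density $g_t$ with
$$|g_t(u)/\tau-w_t|\le C_0|u|+\varepsilon,$$
where $w_t\in[1/C_0,C_0]$ and $\varepsilon\sqrt d\to0$.

The eigenvalue bounds are only a normalization. Condition (A1) says that $d$ times the largest leverage is $o(\tau)$. For fixed $\tau$, (A2) with $\sigma=1$ and $\varepsilon=0$ is the usual assumption of a positive Lipschitz density.

Put
$$\hat\theta=\frac{\hat\beta(\tau)-\beta}{\sigma},\qquad Q_T=\frac1T\sum_tw_tx_tx_t',\qquad W=\sum_tx_t(\tau-1\{e_t\le0\}).$$

**Theorem 1.** *Under (A1) and (A2), $\|\hat\theta\|=O_p(\sqrt{d/k})$. For every deterministic sequence of unit vectors $b$, with $\nu_b=T^{-1}\sum_t(b'x_t)^4$,*
$$\sqrt k\,b'Q_T\hat\theta=\frac{b'W}{\sqrt k}+O_p\Big((\nu_b\,d/k)^{1/4}+\delta+\varepsilon\sqrt d\Big).\tag{1}$$
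*The remainder is $o_p(1)$, because $\nu_b\le C_0\zeta^2$. For every deterministic sequence $v\ne0$,*
$$\frac{\sqrt k\;v'(\hat\beta(\tau)-\beta)}{\sigma\{(1-\tau)\,v'Q_T^{-1}\Sigma_TQ_T^{-1}v\}^{1/2}}\Rightarrow N(0,1).\tag{2}$$

For i.i.d. pairs $(X_t,Y_t)$ we use the following design condition.

**(A1′)** The eigenvalues of $Q_X=EXX'$ lie in $[1/C_0,C_0]$, and
$$\big\|E(\|X\|^2XX')\big\|_{\rm op}\le C_0\zeta^2,\qquad P\big(\max_t\|X_t\|\le\zeta\big)\to1,\qquad \zeta^2d=o(k).$$

**Corollary.** *Assume (A1′), and assume (A2) conditionally on the regressors, with $w_t=w(X_t)$. Put $Q=E[w(X)XX']$. Then $\sqrt k\,b'Q\hat\theta=b'W/\sqrt k+o_p(1)$, and (2) holds with $Q,Q_X$ in place of $Q_T,\Sigma_T$.*

For regressors with bounded coordinates, take $\zeta^2=Cd$. For uniformly sub-Gaussian vectors, take $\zeta^2=C(d+\log T)$. At fixed $\tau$, both cases require only $d^2=o(T)$.

### 2.2 Intermediate order quantiles

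Suppose that $x'\beta(u)$ is the conditional $u$-quantile of $Y$ for $u$ in a fixed interval $(0,\bar u)$, with $\beta(\cdot)$ differentiable. Let $\mu=EX$, and put
$$s(u|x)=u\,x'\frac{d\beta(u)}{du},\qquad \sigma(u)=s(u|\mu).$$

**(E)** There is a function $H(x)\in[1/C_0,C_0]$ such that the following holds for each fixed $l>0$. With $u=l\tau$, we have $\sigma(u)>0$ and, uniformly in $x$ and $\lambda\in[1/2,2]$,
$$\frac{\sigma(\lambda u)}{\sigma(u)}\to\lambda^{-\xi},\qquad \Big|\frac{s(\lambda u|x)}{\sigma(u)H(x)}-1\Big|\le C_0|\lambda-1|+o(d^{-1/2}).$$

For a fixed law, Conditions R1–R3 of [C] imply (E). Indeed, they give $s(u|x)\sim H(x)\sigma(u)$ uniformly in $x$, with $\sigma$ regularly varying of index $-\xi$; see [C, (9.59)–(9.62)].

In any dimension, (E) holds in the location-scale model $Y=X'\beta+(X'\mathbf c)V$, where $V$ is independent of $X$. It suffices that $X'\mathbf c$ be bounded away from $0$ and $\infty$, and that the quantile function $q$ of $V$ satisfy the von Mises condition $uq''(u)/q'(u)\to-\xi-1$. The $o(d^{-1/2})$ term is then absent.

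Fix $m>1$. As in [C], define
$$\hat Z_T(l)=\frac{\sqrt{lk}\,(\hat\beta(l\tau)-\beta(l\tau))}{\mu'(\beta(ml\tau)-\beta(l\tau))},\qquad \Omega_0=c_m^{-2}Q_H^{-1}Q_XQ_H^{-1},$$
where $Q_H=E[XX'/H(X)]$ and $c_m=\int_1^m\lambda^{-\xi-1}d\lambda$.

**Theorem 2.** *Let the data be i.i.d., let $\tau\to0$, and assume (A1′) and (E). Fix $l_1,\dots,l_n>0$, not necessarily distinct. Let $v_1,\dots,v_n$ be deterministic sequences of vectors with $v_i'\Omega_0v_i=1$. Then the Lévy–Prokhorov distance between the law of $(v_i'\hat Z_T(l_i))_{i\le n}$ and the centered normal law with covariances*
$$v_i'\Omega_0v_j\,\frac{\min(l_i,l_j)}{\sqrt{l_il_j}}$$
*tends to zero. The denominator of $\hat Z_T(l)$ may be replaced by $\bar X'(\hat\beta(ml\tau)-\hat\beta(l\tau))$.*

For a fixed law with compactly supported regressors, the growth condition is just $k\to\infty$. Thus Theorem 2 contains the i.i.d. case of [C, Theorem 5.1].

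### 2.3 Sharpness

Let $X$ be uniform on $\{\sqrt d\,\mathbf e_1,\dots,\sqrt d\,\mathbf e_d\}$. Let $Y=U^2$, with $U$ uniform on $(0,1)$ and independent of $X$. Then $EXX'=I$, $\|X\|^2=d$ and $\mu'X=1$. After a rotation, the first regressor is an intercept.

Conditions (A2) and (E) hold with $\beta(u)=u^2\mu$, $\sigma(u)=2u^2$, $H=w=1$, $\xi=-2$ and $\varepsilon=0$. Everything in (A1′) except possibly the growth condition holds with $\zeta^2=d$. The statistic of Theorem 2 in the direction $\mu$ is
$$M_T=\sqrt k\,\frac{\mu'\hat\beta(\tau)-\tau^2}{2\tau^2}.$$

**Theorem 3.** *In this model, let $\tau\le1/4$, $k\to\infty$ and $d\log d=o(k)$. Then $M_T/\sqrt{1-\tau}\Rightarrow N(0,1)$ if and only if $d^2=o(k)$.*

The obstruction is an incidental-parameter bias. Particular designs or contrasts may tolerate larger $d$.

### 2.4 The Poisson approximation

Let the data be i.i.d. Assume that the first coordinate of $X$ is $1$, that $EXX'=I$, and that $\|X\|\le\zeta$. Following [C, (4.6)], put
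$$J(\gamma,x)=\begin{cases}\log\gamma+x'\mathbf c,&\xi=0,\\-\gamma^{-\xi}x'\mathbf c,&\xi>0,\\ \gamma^{-\xi}x'\mathbf c,&\xi<0.\end{cases}$$
If $\xi\ne0$, assume $X'\mathbf c\in[1/C_0,C_0]$.

For normalizing constants $a_T>0$, $b_T$ and $\beta_r$, for example those of [C], put $\tilde Y=a_T(Y-X'\beta_r-b_T)$. Let $1\le R\le T/2$, and suppose that
$$P\big(\tilde Y\le J(\gamma,x)\mid X=x\big)=\frac1T\int_0^\gamma p(s|x)\,ds\qquad(0<\gamma\le R).$$
The extreme value limit corresponds to $p=1$. We measure the distance from it by
$$\eta^2=E\int_0^R\big(\sqrt{p(s|X)}-1\big)^2ds .$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. Let the marks $\mathcal X_i$ be i.i.d. copies of $X$, independent of that process, and put $\bar{\mathcal X}=T^{-1}\sum_{i\le T}\mathcal X_i$. For $0<\kappa<T$, define
$$Z_T(\kappa)=a_T\big(\hat\beta(\kappa/T)-\beta_r-b_T\mathbf e_1\big),$$
$$Z_T^*(\kappa)=\operatorname*{arg\,min}_z\Big[-\kappa\bar{\mathcal X}'z+\sum_{i\le T}\big(\mathcal X_i'z-J(\Gamma_i,\mathcal X_i)\big)^+\Big].$$
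In both cases take the lexicographically first minimizer, or $0$ if the regressors do not span $\mathbb R^d$. The last criterion is [C, (4.12)], truncated at $T$ and with $\bar{\mathcal X}$ in place of $\mu$.

**Theorem 4.** *Let $\mathcal K\subset(0,T)$ be an interval or a point. Let $\pi$ be the probability that $\mathcal X_1,\dots,\mathcal X_T$ do not span $\mathbb R^d$, or that $\mathcal X_i'Z_T^*(\kappa)\ge J(R,\mathcal X_i)$ for some $i\le T$ and $\kappa\in\mathcal K$. There is a coupling with*
$$P\big(Z_T(\kappa)\ne Z_T^*(\kappa)\text{ for some }\kappa\in\mathcal K\big)\le3\eta+R/T+\pi.\tag{3}$$
*Put $\nu=\sup_{\|v\|=1}E(v'X)^4\in[1,\zeta^2]$ and $n_0=\nu k+\nu^2d$. Then $\pi\to0$ in each of the following cases:*

- *(a) $\xi<0$, $\mathcal K=(0,k]$, and $n_0(\zeta\sqrt\nu)^{1/|\xi|}=o(R)$;*
- *(b) $\xi=0$, $\mathcal K=(0,k]$, and $\zeta\sqrt\nu\log(2n_0)=o(\log R)$;*
- *(c) $\xi$ is arbitrary, $\mathcal K=\{k\}$, $R=2k=o(T)$, and $\zeta^2d=o(k)$.*

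For example, take a location model with nonnegative errors whose density is Lipschitz and positive at $0$. Suppose $\nu=O(1)$ and $\zeta^2=O(d)$. Then $\xi=-1$ and $p(s|x)=1+O((1+s)/T)$, so $\eta^2=O(R^3/T^2)$. By (a), the whole process is approximated in total variation whenever $(k+d)\sqrt d=o(T^{2/3})$. For fixed $k$, this allows $d=o(T^{4/9})$.

In the model of Theorem 3, $\eta=0$ and $\nu=\zeta^2=d$. If $d\asymp\sqrt k\to\infty$ and $k^{7/4}=o(T)$, the Poisson approximation holds although the centered normal approximation fails.

## 3. Proof of Theorem 1

Replace $x_t,\theta,b$ by $Q_T^{-1/2}x_t,\ Q_T^{1/2}\theta,\ Q_T^{1/2}b$. After changing $C_0$ and $\zeta$ by bounded factors, we may assume $Q_T=I$ and $\|b\|\le C$. After shrinking $u_0$, we have for large $T$
$$c\tau\le g_t\le C\tau\ \text{ on }[-u_0,u_0],\qquad G_t(-u_0)\ge\tau/2,\qquad G_t(u_0)\le3\tau/2.\tag{4}$$

### 3.1 Localization

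Fix $K\ge1$ and put $r=K\sqrt{d/k}$. Take $T$ so large that $\zeta r=K\delta<u_0$. The centered objective function is
$$L(\theta)=\sum_t\{\rho_\tau(e_t-x_t'\theta)-\rho_\tau(e_t)\}=-W'\theta+\sum_t\varphi_t(x_t'\theta),$$
where $\varphi_t(v)=\int_0^v(1\{e_t\le u\}-1\{e_t\le0\})\,du$. By (4), $\sum_tE\varphi_t(x_t'\theta)\ge ckr^2$ when $\|\theta\|=r$. Also $E\|W\|^2\le Ckd$.

Each $\varphi_t$ is 1-Lipschitz and vanishes at $0$. For $|v|<u_0$, we have $\varphi_t(v)=\varphi_t(\chi_tv)$, where $\chi_t=1\{|e_t|\le u_0\}$ has mean at most $3\tau/2$. Let $\epsilon_t$ be independent random signs. Symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) give
$$E\sup_{\|\theta\|\le r}\Big|\sum_t\{\varphi_t(x_t'\theta)-E\varphi_t(x_t'\theta)\}\Big|\le4r\,E\Big\|\sum_t\epsilon_t\chi_tx_t\Big\|\le Cr\sqrt{kd}.$$
By Markov's inequality, the event
$$\mathcal E_K=\{L(\theta)>0\text{ whenever }\|\theta\|=r\}$$
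has probability at least $1-C/K$, with $C$ independent of $K$. On $\mathcal E_K$, convexity puts all minimizers in the open ball of radius $r$. This proves $\|\hat\theta\|=O_p(\sqrt{d/k})$.

It now suffices to prove (1) on $\mathcal E_K$ for each fixed $K$. From here on, constants may depend on $K$.

For the rest of this section, **$\hat\theta$ denotes the lexicographically first minimizer of $L$ over $\{\|\theta\|\le r\}$**, in an arbitrary deterministic system of linear coordinates. This is a semialgebraic, hence measurable, function of the data. Taking the first coordinate to be $b'\theta$ or $-b'\theta$ gives, on $\mathcal E_K$, the two extreme values of $b'\theta$ over all unconstrained minimizers. So (1) for these two selections implies (1) for every selection.

Write
$$v_t=x_t'\hat\theta,\qquad h=\{t:e_t=v_t\}.$$
The constraint ensures $|v_t|<u_0$ for every value of the data.

### 3.2 The fit as a stopping boundary

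The first lemma is the residual-sign invariance of Koenker and Bassett (1978), with tie-breaking.

**Lemma 1.** *Let $\Theta$ be a closed ball or $\mathbb R^d$, and let the $x_t$ span $\mathbb R^d$. Let $\hat\theta(y)$ be the lexicographically first minimizer of $\sum_t\rho_\tau(y_t-x_t'\theta)$ over $\Theta$. Suppose that, for every $t$, the numbers $\tilde y_t-x_t'\hat\theta(y)$ and $y_t-x_t'\hat\theta(y)$ have the same sign in $\{-,0,+\}$. Then $\hat\theta(\tilde y)=\hat\theta(y)$.*

*Proof.* Near $\hat\theta(y)$ the two objectives differ by a constant. So $\hat\theta(y)$ is a local, hence global, minimizer for $\tilde y$. Suppose a lexicographically smaller minimizer for $\tilde y$ existed. The points close to $\hat\theta(y)$ on the segment joining the two would be lexicographically smaller minimizers for $\tilde y$, and therefore for $y$. This is a contradiction. ∎

**Lemma 2.** *There are $V_t^-\le V_t^+$ in $(-u_0,u_0)$, depending only on $(e_s)_{s\ne t}$, such that*
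$$v_t=\min\{\max(e_t,V_t^-),V_t^+\}.$$

*Proof.* Fix the other observations, and let $f(y)$ be the value of $v_t$ when $e_t=y$. Put $V_t^\pm=f(\pm u_0)$.

If $y>f(y)$, Lemma 1 lets us move $y$ to $u_0$ without changing the fit, so $f(y)=V_t^+$. If $y>V_t^+$, it lets us move $u_0$ to $y$, so again $f(y)=V_t^+$. Hence $\{y:y>f(y)\}=(V_t^+,\infty)$, and $f=V_t^+$ on this set.

Likewise $\{y:y<f(y)\}=(-\infty,V_t^-)$, and $f=V_t^-$ on this set. The two sets are disjoint, and $f(y)=y$ elsewhere. ∎

**Lemma 3.** *Let $S=\{t:e_t\le v_t\}$, and let $\mathcal G$ be the $\sigma$-field generated by $S$ and $(e_t)_{t\in S}$. Then $\hat\theta$ is $\mathcal G$-measurable. Given $\mathcal G$, the variables $e_t$, $t\notin S$, are independent, with laws $G_t$ conditioned on $(v_t,\infty)$.*

*Proof.* For $I\subset\{1,\dots,T\}$, let $e^I$ be the data vector with all coordinates outside $I$ replaced by $u_0$. Applying Lemma 1 in both directions gives
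$$\{S(e)=I\}=\{S(e^I)=I\}\cap\bigcap_{t\notin I}\{e_t>x_t'\hat\theta(e^I)\},$$
and $\hat\theta(e)=\hat\theta(e^I)$ on this event. The vector $e^I$ depends only on $(e_t)_{t\in I}$. Given these coordinates, the event imposes one separate lower bound on each of the remaining independent variables. The claim follows. ∎

### 3.3 Orthogonality and the interpolated observations

Define
$$\iota_t=\frac{1\{e_t>u_0\}}{1-G_t(u_0)},\qquad \Delta_t=1\{e_t\le v_t\}-1\{e_t\le0\}-\iota_t\,(G_t(v_t)-\tau).$$
By (4), $0\le\iota_t\le4$, $E\iota_t=1$ and $\operatorname{Var}\iota_t\le6\tau$. Without the factor $\iota_t$, the $\Delta_t$ would be the usual Bahadur remainders. With it, they are exactly uncorrelated, although each depends on the whole sample.

**Lemma 4.** *We have $E\Delta_s\Delta_t=0$ for $s\ne t$, and $E\Delta_t^2\le C\tau E|v_t|$.*

*Proof.* Write $\Delta_t=\alpha_t-\tilde\alpha_t$, where
$$\alpha_t=1\{e_t>0\}-(1-\tau)\iota_t,\qquad \tilde\alpha_t=1\{e_t>v_t\}-(1-G_t(v_t))\iota_t .$$
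The $\alpha_t$ are independent and centered. Lemma 3 gives
$$E(\iota_t|\mathcal G)=\frac{1\{e_t>v_t\}}{1-G_t(v_t)},$$
so $E(\tilde\alpha_t|\mathcal G)=0$.

Given $\mathcal G$, the $v_t$ are constants and the $e_t$ are independent, those in $S$ being constants. Therefore, for $s\ne t$,
$$E\Delta_s\Delta_t=E\big[E(\Delta_s|\mathcal G)E(\Delta_t|\mathcal G)\big]=E\big[E(\alpha_s|\mathcal G)E(\alpha_t|\mathcal G)\big]=E\alpha_s\alpha_t=0.$$

By Lemma 2, $1\{e_t\le v_t\}=1\{e_t\le V_t^+\}$, and $v_t=V_t^+$ whenever $\iota_t\ne0$. Since $V_t^+$ is independent of $e_t$,
$$E\Delta_t^2\le CE|G_t(V_t^+)-\tau|\le C\tau E|V_t^+|=C\tau E(\iota_t|v_t|)\le 4C\tau E|v_t|.\qquad∎$$

The next lemma shows that the interpolated observations cannot concentrate where a given weight is large.

**Lemma 5.** *For deterministic $\omega_t\ge0$,*
$$E\sum_{t\in h}\omega_t\le C\zeta\sqrt d\,\Big(\frac1T\sum_t\omega_t^2\Big)^{1/2}.$$

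*Proof.* Put
$$\psi_t=\tau\Big(\iota_t-\frac{1\{e_t\le-u_0\}}{G_t(-u_0)}\Big).$$
These variables are independent and centered, and $E\psi_t^2\le C\tau$ by (4). Lemma 2 gives $E(\psi_tv_t)=\tau E(V_t^+-V_t^-)$. It also gives
$$P(t\in h)=E\{G_t(V_t^+)-G_t(V_t^-)\}\le C\tau E(V_t^+-V_t^-)=C\,E(\psi_tv_t).$$
Summing, and using $\|\hat\theta\|\le r$,
$$E\sum_{t\in h}\omega_t\le C\,E\Big[\hat\theta'\sum_t\omega_t\psi_tx_t\Big]\le Cr\Big(\tau\zeta^2\sum_t\omega_t^2\Big)^{1/2}.$$
Substitute $r=K\sqrt{d/k}$ and $\tau=k/T$. ∎

### 3.4 The estimating equation

Work on $\mathcal E_K$, where $\hat\theta$ is an unconstrained minimizer. The subgradient condition gives $\lambda_t\in[0,1]$ such that
$$\sum_tx_t(1\{e_t\le v_t\}-\tau)=\sum_{t\in h}\lambda_tx_t .$$
By (A2), we can write
$$G_t(v_t)-\tau=\tau(w_tv_t+\gamma_tv_t^2+\varepsilon_tv_t),$$
with random coefficients satisfying $|\gamma_t|\le C_0$ and $|\varepsilon_t|\le\varepsilon$. Insert the definition of $\Delta_t$ and use $Q_T=I$. This yields
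$$\hat\theta=\frac{W+D}{k}+N(\hat\theta),\tag{5}$$
where
$$D=\sum_{t\in h}\lambda_tx_t-\sum_t\Delta_tx_t-\tau\sum_t(\iota_t-1)w_tx_tx_t'\hat\theta-\tau\sum_t\iota_t\varepsilon_tv_tx_t$$
and
$$N(\theta)=-\frac1T\sum_t\iota_t\gamma_t\,x_t(x_t'\theta)^2 .$$
In the map $N$, the coefficients $\iota_t\gamma_t$ are held at their realized values.

Let $A$ be any deterministic positive semidefinite matrix with $\operatorname{tr}A\le C$. Put
$$\|z\|_A=(z'Az)^{1/2},\qquad \omega_t=\|x_t\|_A,\qquad \nu_A=\frac1T\sum_t\omega_t^4 .$$
Then $T^{-1}\sum_t\omega_t^2\le C$, $\nu_A\le C\zeta^2$, and $T^{-1}\sum_tv_t^2\le Cr^2$. We bound the four terms of $D$ in the seminorm $\|\cdot\|_A$.

1. The first is at most $\sum_{t\in h}\omega_t=O_p(\zeta\sqrt d)$, by Lemma 5.
2. By Lemma 4 and Cauchy–Schwarz, the mean square of the second is
$$\sum_t\omega_t^2E\Delta_t^2\le C\tau E\sum_t\omega_t^2|v_t|\le Ck\,\nu_A^{1/2}r.$$
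3. The matrix $\sum_t(\iota_t-1)w_tA^{1/2}x_tx_t'$ has independent centered summands. Its mean squared Frobenius norm is at most $Ck\zeta^2$. So the third term is $O_p(\tau r\sqrt k\,\zeta)=O_p(\zeta\sqrt d)$.
4. The fourth is at most $4\tau\varepsilon\sum_t\omega_t|v_t|\le C\varepsilon\sqrt{kd}$.

Together these give
$$\frac{\|D\|_A}{\sqrt k}=O_p\Big((\nu_Ad/k)^{1/4}+\delta+\varepsilon\sqrt d\Big)=o_p(1).\tag{6}$$
Also $E\|W\|_A^2\le Ck$. Hence $\tilde\theta:=(W+D)/k$ satisfies
$$\|\tilde\theta\|_A=O_p(k^{-1/2}).\tag{7}$$

### 3.5 The quadratic term

The direct bound $|b'N(\hat\theta)|\le C\zeta r^2$ would lead back to a cubic condition on $d$. We instead choose a seminorm adapted to $b$ and to the design.

On positive semidefinite matrices, define the continuous map
$$\Phi(A)=\frac1{\zeta\sqrt d}\cdot\frac1T\sum_t\big(|b'x_t|+\|x_t\|_A\big)x_tx_t' .$$
Use $\|x_t\|^2\le\zeta\|x_t\|$, $T^{-1}\sum_t\|x_t\|^2\le Cd$ and Cauchy–Schwarz to get
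$$\operatorname{tr}\Phi(A)\le C\big(1+\sqrt{\operatorname{tr}A}\big).$$
For a sufficiently large constant $C_1$, $\Phi$ therefore maps the compact convex set $\{A\succeq0:\operatorname{tr}A\le C_1\}$ into itself. By Brouwer's theorem it has a fixed point $A$, which is deterministic. For this $A$ and every $\theta$,
$$|b'N(\theta)|+\|N(\theta)\|_A\le\frac{C_2}T\sum_t\big(|b'x_t|+\|x_t\|_A\big)(x_t'\theta)^2=C_2\zeta\sqrt d\,\|\theta\|_A^2,\tag{8}$$
where $C_2=4C_0$.

In Euclidean norm, Cauchy–Schwarz gives
$$\|N(\theta_1)-N(\theta_2)\|\le C\zeta\,\|\theta_1+\theta_2\|\,\|\theta_1-\theta_2\|.$$
So $N$ is $\tfrac12$-Lipschitz on the ball about $0$ of radius $r_0=c/\zeta$. For large $T$, $\|\hat\theta\|\le K\delta/\zeta\le r_0/3$, and (5) then gives $\|\tilde\theta\|\le r_0/2$.

Thus $\theta\mapsto\tilde\theta+N(\theta)$ is a contraction of that ball into itself. By (5), its unique fixed point is $\hat\theta$. Consequently $\hat\theta$ is the limit of the iterates
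$$\theta^{(0)}=0,\qquad\theta^{(j+1)}=\tilde\theta+N(\theta^{(j)}).$$

By (7), $\zeta\sqrt d\,\|\tilde\theta\|_A=O_p(\delta)$. Outside an event of vanishing probability, therefore, $4C_2\zeta\sqrt d\,\|\tilde\theta\|_A\le1$. If this holds and $\|\theta^{(j)}\|_A\le2\|\tilde\theta\|_A$, then (8) gives
$$\|\theta^{(j+1)}\|_A\le\|\tilde\theta\|_A+4C_2\zeta\sqrt d\,\|\tilde\theta\|_A^2\le2\|\tilde\theta\|_A .$$
By induction and passage to the limit, $\|\hat\theta\|_A\le2\|\tilde\theta\|_A=O_p(k^{-1/2})$. Applying (8) once more,
$$\sqrt k\,|b'N(\hat\theta)|=O_p(\delta).\tag{9}$$

Equation (1) follows from (5), (9), and (6) with $A=bb'$.

For (2), take $b$ proportional to $Q_T^{-1}v$. The independent centered summands of $b'W/\sqrt k$ are bounded by $\zeta/\sqrt k\to0$. Their total variance $(1-\tau)b'\Sigma_Tb$ is bounded away from zero. Lindeberg's theorem completes the proof. ∎

## 4. Proofs of the Corollary and Theorem 2

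**The Corollary.** By (A1′),
$$E\|\Sigma_T-Q_X\|_F^2\le E\|X\|^4/T\le C_0\zeta^2d/T\to0.$$
So (A1) holds with constant $2C_0$, with probability tending to one. The bounds of Section 3 are uniform over such designs, and we may apply Theorem 1 conditionally. Further, $E\|(Q_T-Q)b\|^2\le C\zeta^2/T$. Hence
$$\sqrt k\,b'(Q_T-Q)\hat\theta=O_p\big(\zeta\sqrt{d/T}\big)=o_p(1).$$
Lindeberg's theorem, applied conditionally, gives the normal limit. ∎

**Theorem 2.** Fix $l$, and put $u=l\tau$. Given $X=x$, the variable $(Y-x'\beta(u))/\sigma(u)$ has $\lambda u$-quantile
$$q_x(\lambda)=\frac{x'(\beta(\lambda u)-\beta(u))}{\sigma(u)},\qquad\text{with}\qquad q_x'(\lambda)=\frac{s(\lambda u|x)}{\lambda\sigma(u)} .$$
By (E), $q_x'$ is bounded away from $0$ and $\infty$ on a fixed neighborhood of $1$. There $|q_x(\lambda)|\asymp|\lambda-1|$, and the density at $q_x(\lambda)$ is
$$\frac u{q_x'(\lambda)}=u\Big\{\frac1{H(x)}+O(|\lambda-1|)+o(d^{-1/2})\Big\}.$$
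Thus (A2) holds at level $l\tau$, with $w=1/H$ and $\sigma=\sigma(l\tau)$.

Covering $[1,m]$ by finitely many dyadic intervals, (E) also gives
$$\frac{\mu'(\beta(mu)-\beta(u))}{\sigma(u)}=\int_1^m\frac{\sigma(\lambda u)}{\sigma(u)}\frac{d\lambda}\lambda\to c_m.\tag{10}$$
The vectors $b_i=c_m^{-1}Q_H^{-1}v_i$ are bounded. The Corollary yields
$$v_i'\hat Z_T(l_i)=\frac1{\sqrt{l_ik}}\sum_tb_i'X_t\big(l_i\tau-1\{Y_t\le X_t'\beta(l_i\tau)\}\big)+o_p(1).$$
The conditional covariances of these sums are
$$b_i'\Sigma_Tb_j\,\frac{\min(l_i,l_j)-l_il_j\tau}{\sqrt{l_il_j}}=v_i'\Omega_0v_j\,\frac{\min(l_i,l_j)}{\sqrt{l_il_j}}+o_p(1).$$
With probability tending to one, all summands are $O(\zeta/\sqrt k)=o(1)$. Apply the multivariate Lindeberg theorem along subsequences on which the covariances converge. This proves the normal approximation.

Finally, $\|\bar X\|^2\le\|\Sigma_T\|_{\rm op}=O_p(1)$. The rate in Theorem 1 gives
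$$\frac{\bar X'(\hat\beta(mu)-\hat\beta(u))}{\sigma(u)}=\frac1T\sum_tq_{X_t}(m)+O_p\big(\sqrt{d/k}\big).$$
The $q_{X_t}(m)$ are i.i.d. and uniformly bounded by (E). Their mean tends to $c_m$ by (10). So the ratio of the estimated denominator to the true one tends to $1$ in probability. ∎

## 5. Proof of Theorem 3

Sufficiency follows from the Corollary. For necessity, pass to a subsequence on which $d/\sqrt k$ is bounded away from zero.

Let $n_j$ be the number of observations with $X_t=\sqrt d\,\mathbf e_j$. By the Chernoff bound, $\max_j|n_jd/T-1|\to0$ in probability. Condition on a design for which this maximum is $o(1)$. Then $k_j:=\tau n_j\sim k/d\to\infty$, uniformly in $j$.

The objective separates over the groups, and $\mu'\hat\beta(\tau)$ is the average of the $d$ group sample quantiles. The smallest minimizer in group $j$ is its $\lceil k_j\rceil$-th order statistic. Let $M_T^0\le M_T$ be the statistic computed from these smallest minimizers.

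Let $U_{(i)}$ be the $i$-th order statistic of $n$ uniforms, with $n=n_j$ and $i=\lceil k_j\rceil$. The moments of the beta distribution give
$$EU_{(i)}^2=\frac{i(i+1)}{(n+1)(n+2)}\ge\frac{\tau^2(1+1/k_j)}{(1+\tau/k_j)(1+2\tau/k_j)}=\tau^2\Big(1+\frac{1-3\tau+o(1)}{k_j}\Big)$$
and
$$\operatorname{Var}U_{(i)}^2\le(EU_{(i)}^2)^2\Big(\frac{(i+2)(i+3)}{i(i+1)}-1\Big)=\frac{(4+o(1))\tau^4}{k_j}.$$
The groups are conditionally independent. So $M_T^0$ has conditional mean at least $(1/8+o(1))d/\sqrt k$ and conditional variance at most $1+o(1)$.

Hence, for some $c>0$ and all large $T$, $M_T\ge c+V$, where $V$ is conditionally centered with variance at most $2$. Let $f_B$ be truncation to $[-B,B]$, with $B>c$. Conditionally,
$$Ef_B(M_T)\ge c-E\big(V-(B-c)\big)^+\ge c-\frac2{B-c}.$$
For a large fixed $B$, the unconditional expectations therefore have a positive lower limit. If $M_T/\sqrt{1-\tau}\Rightarrow N(0,1)$, they would tend to zero. This contradiction proves the theorem. ∎

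## 6. Proof of Theorem 4

**The coupling.** Define the censored level $\Lambda_t\in(0,R]$ by
$$J(\Lambda_t,X_t)=\min\{\tilde Y_t,J(R,X_t)\}.$$
Given $X_t=x$, it has density $p(\cdot|x)/T$ on $(0,R)$, and its remaining mass is at $R$. Call the case $p=1$ the *ideal model*.

Put $P_x=T^{-1}\int_0^Rp(s|x)\,ds$ and $P_0=R/T\le1/2$. Then
$$\big(\sqrt{1-P_x}-\sqrt{1-P_0}\big)^2\le2(P_x-P_0)^2\le6\big(\sqrt{P_x}-\sqrt{P_0}\big)^2\le\frac6T\int_0^R\big(\sqrt{p(s|x)}-1\big)^2ds.$$
So the squared Hellinger distance $\int(\sqrt{dP}-\sqrt{dP'})^2$ between the actual and ideal laws of $(X_t,\Lambda_t)$ is at most $7\eta^2/T$. This quantity is subadditive over products, and its square root bounds total variation. The two censored samples are therefore within $3\eta$ in total variation.

In the ideal model, the marks are independent of the levels. The levels below $R$ are a $\mathrm{Binomial}(T,R/T)$ number of independent uniform points in $(0,R)$. The points $\Gamma_i<R$ are a $\mathrm{Poisson}(R)$ number of such points. The two counts are within $R/T$ in total variation (Barbour and Hall, 1984).

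Thus, with probability at least $1-3\eta-R/T$, we can make the multisets
$$\{(X_t,\Lambda_t)\}_{t\le T}\qquad\text{and}\qquad\{(\mathcal X_i,\min(\Gamma_i,R))\}_{i\le T}$$
coincide.

Since $\rho_\tau(u)=\tau u+(-u)^+$, the vector $Z_T^*(\kappa)$ is the $\kappa/T$-regression quantile of $(\mathcal X_i,J(\Gamma_i,\mathcal X_i))_{i\le T}$. Likewise, $Z_T(\kappa)$ is that of $(X_t,\tilde Y_t)_{t\le T}$. On the coupling event, these samples differ only in responses that are at least $J(R,x)$ in both. Outside the event defining $\pi$, those responses lie strictly above the fit $x'Z_T^*(\kappa)$. Lemma 1 gives $Z_T(\kappa)=Z_T^*(\kappa)$, which proves (3).

**Cases (a) and (b).** Let $v$ be a unit vector with $\mu'v\ge-1/(2\sqrt\nu)$. Hölder's inequality gives $E|v'X|\ge\nu^{-1/2}$, so $E(v'X)^+\ge1/(4\sqrt\nu)$. By the Paley–Zygmund inequality,
$$P\big(v'X\ge1/(8\sqrt\nu)\big)\ge1/(64\nu).$$

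Choose integers $n$ with $n/n_0\to\infty$ so slowly that the hypothesis of (a) or (b) still holds with $n$ in place of $n_0$. Then $n\le T$ eventually.

For $n$ i.i.d. points, the expected uniform deviation of the empirical measure over half-spaces is at most $C\sqrt{d/n}$ (Vershynin, 2018, Theorem 8.3.23). This is $o(1/\nu)$. Also $E\|\bar{\mathcal X}-\mu\|^2\le d/T=o(1/\nu)$, and $n/(128\nu)>k$ eventually. With probability tending to one, therefore:

> For every unit vector $v$ with $\bar{\mathcal X}'v\ge0$, more than $k$ indices $i\le n$ satisfy $\mathcal X_i'v\ge1/(8\sqrt\nu)$.

Work on this event. In particular, the marks span $\mathbb R^d$.

Let $y_i\ge0$ and $0<\kappa\le k$, and let $z$ minimize $-\kappa\bar{\mathcal X}'z+\sum_{i\le T}(\mathcal X_i'z-y_i)^+$. Comparison with $0$ shows that $\bar{\mathcal X}'z\ge0$. The directional derivative in direction $-\mathbf e_1$ shows that at most $\kappa$ indices have $y_i<\mathcal X_i'z$. If $z\ne0$, some $i\le n$ must then satisfy
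$$\|z\|/(8\sqrt\nu)\le\mathcal X_i'z\le y_i .$$
Consequently, whether or not $z=0$,
$$\max_{i\le T}\mathcal X_i'z\le8\zeta\sqrt\nu\,\max_{i\le n}y_i.\tag{11}$$

In case (a), take $y_i=J(\Gamma_i,\mathcal X_i)$. The right side of (11) is $O_p(\zeta\sqrt\nu\,n^{|\xi|})=o_p(R^{|\xi|})$. Since $J(R,x)\ge R^{|\xi|}/C_0$, we get $\pi\to0$.

In case (b), take $y_i=\log(\Gamma_i/\Gamma_1)$ and $z=Z_T^*(\kappa)-\mathbf c-(\log\Gamma_1)\mathbf e_1$. Uniformly in $\kappa\le k$, (11) gives
$$\max_{i\le T}\mathcal X_i'(Z_T^*(\kappa)-\mathbf c)\le\log\Gamma_1+8\zeta\sqrt\nu\log(\Gamma_n/\Gamma_1)=o_p(\log R).$$
Again $\pi\to0$.

**Case (c).** Consider the ideal responses $J(TU_t,X_t)$, with i.i.d. uniform $U_t$ independent of the regressors. This model satisfies (A1′) and (E), with $\sigma(\tau)\asymp k^{-\xi}$. By the rate in Theorem 1, all its fitted values are within $O_p(\delta k^{-\xi})=o_p(k^{-\xi})$ of $J(k,X_t)$.

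On the other hand, $J(2k,x)-J(k,x)\ge ck^{-\xi}$. So, with probability tending to one, the regressors span $\mathbb R^d$ and all fitted values lie strictly below the censoring boundary. Apply the coupling above with $\eta=0$, and then Lemma 1. With probability tending to one, $Z_T^*(k)$ equals this ideal fit. Hence $\pi\to0$. ∎
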